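# A direct proof of the tracking error estimate for energy-regularized parabolic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langer, Steinbach and Yang estimate the distance between a target $\bar u$ and the space-time finite element state of an energy-regularized heat control problem by $c\,h^s\|\bar u\|_{H^s(Q)}$, when the regularization parameter is $h^2$. We prove their theorem on the computed state ($0\le s\le1$) by one comparison in the discrete minimization problem. One error identity then gives the higher orders. Neither argument uses the continuous optimal control problem, an inf-sup condition or a perturbation lemma. We also show that the estimate as originally stated is false for $s=1/2$ and for $s\ge3/2$, and we prove corrected versions in these cases.

## 1. The problem and the known results

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz polytope, and put
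$$Q=\Omega\times(0,T),\qquad \Sigma=\partial\Omega\times(0,T),\qquad \Gamma=\Sigma\cup(\overline\Omega\times\{0\}).$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q)$, with a subscript $\Omega$ for those of $L^2(\Omega)$. The norm of $H^s(Q)$ is $\|\cdot\|_s$. Let $V=H_0^1(\Omega)$ and
$$
\begin{aligned}
Y&=L^2(0,T;V),\qquad (p,q)_Y=(\nabla_xp,\nabla_xq),\\
X&=\{v\in Y:\ \partial_tv\in Y^*,\ v(0)=0\},\\
W&=X\cap H^1(Q)=\{v\in H^1(Q):\ v|_\Gamma=0\}.
\end{aligned}
$$
Given $\bar u\in L^2(Q)$, the control problem is to minimize $\|u-\bar u\|^2+\varrho\|z\|_{Y^*}^2$ subject to $u\in X$ and $\partial_tu-\Delta_xu=z$.

For $u\in H^1(Q)$ define $Ru\in Y$ by
$$
(Ru,q)_Y=b(u,q):=(\partial_tu,q)+(\nabla_xu,\nabla_xq)\qquad(q\in Y).
$$
On $W$ this is the operator $A^{-1}B$ of [1]. Friedrichs' inequality gives
$$
\|Ru\|_Y\le c\|u\|_1. \tag{1}
$$

Let $S_h$ be the continuous piecewise linear functions on a conforming, shape-regular simplicial mesh of $Q$ with maximal diameter $h$. Put $X_h=S_h\cap X$ and $Y_h=S_h\cap Y$. Let $Z\subset Y$ be any closed subspace, with $Y$-orthogonal projection $P$. Taking $\varrho=h^2$, we define $u_h\in X_h$ by
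$$
a_h(u_h,v):=(u_h,v)+h^2(PRu_h,PRv)_Y=(\bar u,v)\qquad(v\in X_h). \tag{2}
$$
The form $a_h$ is an inner product on $X_h$, so $u_h$ exists and is unique. Both schemes of [1] have this form:

- $Z=Y_h$ gives the *computed state* $\widetilde u_{\varrho h}$ of [1, (3.11)].
- $Z=Y$ gives the Galerkin solution $u_{\varrho h}$ of [1, (3.6)], which uses the exact Schur complement $S=B^*A^{-1}B$.

The estimate in question is
$$
\|u_h-\bar u\|\le c\,h^s\|\bar u\|_s. \tag{E}
$$
Throughout, constants depend only on $\Omega$, $T$, $s$ and the constants in the mesh assumptions.

Langer, Steinbach and Yang state (E) for the computed state when $0\le s\le1$ and $\bar u\in[L^2(Q),X]_s\cap H^s(Q)$ [1, Theorem 2]. For $Z=Y$ they state it for the same targets, and also for $\bar u\in X\cap H^s(Q)$, $1\le s\le2$ [1, Theorem 1]. They carry the higher orders over to the computed state under additional regularity or mesh assumptions [1, (3.13)–(3.18)].

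Their proof follows the chain $\bar u\to u_\varrho\to u_{\varrho h}\to\widetilde u_{\varrho h}$, where $u_\varrho$ is the continuous optimal state. It has five stages:

1. coercivity of $S$, from the parabolic inf-sup condition;
2. stability and regularization estimates for $u_\varrho$;
3. Céa's lemma, combined with quasi-interpolation;
4. an error estimate in $X$, by an inverse inequality;
5. a Strang-type perturbation argument, with a second inverse inequality.

The later analyses of related problems in [2, 3, 4] also start from regularization estimates for $u_\varrho$, and [3] refers to [1] for the present scheme. I know of no simpler earlier proof.

## 2. What is new

We estimate $u_h-\bar u$ directly, for both schemes at once. Let $W_s=[L^2(Q),W]_s$.

**Theorem A.** *For every closed $Z\subset Y$ and every $\bar u\in L^2(Q)$,*
$$
\|u_h-\bar u\|\le c\inf_{w\in W}\big(\|\bar u-w\|+h\|w\|_1\big). \tag{3}
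$$
*Hence $\|u_h-\bar u\|\le ch^s\|\bar u\|_{W_s}$ for $\bar u\in W_s$, $0\le s\le1$. In particular, (E) holds for $0\le s\le1$, $s\ne\frac12$, and all $\bar u\in[L^2(Q),X]_s\cap H^s(Q)$.*

The proof of (3) is one chain of inequalities, which replaces all five stages above. It uses no inverse inequality, so the mesh need not be quasi-uniform.

For the higher orders put
$$E_1=\{q\in H^1(0,T;V):q(T)=0\},\qquad E_\theta=[Y,E_1]_\theta.$$

**Theorem B.** *Let $1<s\le2$, $\bar u\in X\cap H^s(Q)$, $p=R\bar u$ and $\delta_h=\|p-Pp\|_Y$. Assume that $Z=Y$ or that the mesh is quasi-uniform. If $s<\frac32$, or if $s>\frac32$ and $p(T)=0$, then*
$$
\|u_h-\bar u\|\le c\big(h^s\|\bar u\|_s+h\delta_h\big). \tag{4}
$$
*If $s=\frac32$ and $p\in E_{1/2}$, the same holds with $\|\bar u\|_s+\|p\|_{E_{1/2}}$ in place of $\|\bar u\|_s$.*

For $Z=Y$ we have $\delta_h=0$, so (4) is (E). The condition $p(T)=0$ means that $(\partial_t\bar u-\Delta_x\bar u)(T)=0$ in $H^{-1}(\Omega)$.

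These statements differ from those of [1] in the norms at $s=\frac12$ and $s=\frac32$, and in the terminal condition for $s>\frac32$. A correction is unavoidable in each case.

**Proposition C.** *Consider quasi-uniform meshes with $h\to0$.*

1. *If $\bar u\in X\cap H^s(Q)$, $\frac32<s\le2$, and $\delta_h=o(h^{1/2})$, then*
$$\|p(T)\|_\Omega\le c\liminf_{h\to0}h^{-3/2}\|u_h-\bar u\|.$$
2. *Let $Q=(0,1)^{n+1}$ and $Z=Y$ or $Z=Y_h$. On the target classes of [1], (E) is false for $s=\frac12$ and for every $s\in[\frac32,2]$.*

Thus we prove Theorems 1 and 2 of [1] as stated for every exponent at which they are true. For $Z=Y$ and $s>\frac32$ on quasi-uniform meshes, Theorem B covers exactly those targets in $X\cap H^s(Q)$ for which the rate $h^s$ holds. At $s=\frac12$, our norm is the one that the interpolation argument of [1] actually yields. Proposition C is not used in the proofs of Theorems A and B.

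**Credit.** Comparing a minimizer with a smoother auxiliary element is a standard device in Tikhonov regularization; see [5, Section 5]. Reading a discrete Schur complement as a discrete dual norm is standard in least squares methods [6]. The case $w=0$ of (3) is in [1], and the spaces $W_s$ are used for the wave equation in [2].

## 3. Textbook tools

No result of [1] is used in our proofs. We need the following general facts.

**(T1) Finite elements** [7, 8]. The Scott–Zhang operator $I_h:H^1(Q)\to S_h$ can be chosen to preserve zero boundary values on $\Gamma$, so that $I_hW\subset X_h$. It satisfies
$$
\|u-I_hu\|+h\|u-I_hu\|_1\le ch^s\|u\|_s\qquad(1\le s\le2).
$$
The same holds with $\Sigma$ in place of $\Gamma$. On quasi-uniform meshes, $h\|v\|_1+h^{1/2}\|v(0)\|_\Omega\le c\|v\|$ for $v\in S_h$.

**(T2) Interpolation** [9, Appendix B]. Let $H_1\subset H_0$ be densely and continuously embedded Hilbert spaces. Then $H_1$ is dense in $[H_0,H_1]_\theta$, and
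$$
\inf_{w\in H_1}\big(\|u-w\|_{H_0}+h\|w\|_{H_1}\big)\le ch^\theta\|u\|_{[H_0,H_1]_\theta}.
$$
A linear map with norms $M_0$ and $M_1$ at the endpoints has norm at most $cM_0^{1-\theta}M_1^\theta$ between the interpolation spaces. The Sobolev spaces on a bounded Lipschitz domain form an interpolation scale.

**(T3) Boundary conditions** [9, Theorems 3.33, 3.40, B.9]. On a bounded Lipschitz domain $D$, with equivalent norms,
$$
[L^2(D),H^1_0(D)]_\theta=
\begin{cases}H^\theta(D),&0\le\theta<\frac12,\\ \{u\in H^\theta(D):u|_{\partial D}=0\},&\frac12<\theta\le1.\end{cases}
$$
Also, $C_c^\infty(D)$ is dense in $H^{1/2}(D)$.

Even reflection at $t=T$ transfers (T3) to $W_\theta$. Even reflection at $t=0$ and expansion in an orthonormal basis of $V$ transfer it to $E_\theta$. Thus, with equivalent norms,
$$
\begin{array}{lll}
W_\theta=H^\theta(Q),&E_\theta=H^\theta(0,T;V)&(\theta<\frac12),\\[1mm]
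W_\theta=\{u\in H^\theta(Q):u|_\Gamma=0\},\quad&E_\theta=\{q\in H^\theta(0,T;V):q(T)=0\}\quad&(\theta>\frac12).
\end{array}\tag{5}
$$

## 4. Proof of Theorem A

Equation (2) says that $u_h$ minimizes
$$J(v)=\|v-\bar u\|^2+h^2\|PRv\|_Y^2$$
over $X_h$. Since $P$ is a contraction, (1) and (T1) give, for every $w\in W$,
$$
\|u_h-\bar u\|\le J(u_h)^{1/2}\le J(I_hw)^{1/2}
\le\|I_hw-\bar u\|+ch\|I_hw\|_1
\le\|w-\bar u\|+ch\|w\|_1 .
$$
This is (3). By (T2), its right-hand side is at most $ch^s\|\bar u\|_{W_s}$.

It remains to match the hypothesis of [1]. By (5), we only need to check that $\bar u\in[L^2(Q),X]_s\cap H^s(Q)$ vanishes on $\Gamma$ when $s>\frac12$. By interpolation, both spaces in this intersection embed in
$$L^2(0,T;H^s(\Omega))\cap H^s(0,T;H^{-1}(\Omega)).$$
On this space the lateral and initial traces are continuous. They vanish on $X$, and hence on $[L^2(Q),X]_s$ by density. ∎

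## 5. Proof of Theorem B

Put $\theta=s-1$ and $\|v\|_h^2=\|v\|^2+h^2\|Rv\|_Y^2$.

**Two integrations by parts.** Fix $v\in W$. Since $(\partial_tv,v)=\frac12\|v(T)\|_\Omega^2\ge0$, we have $\|v\|_Y^2\le b(v,v)=(Rv,v)_Y$. Hence $\|v\|_Y\le\|Rv\|_Y$, and
$$
\begin{aligned}
|b(u,v)|&=|(Ru,v)_Y|\le c\|u\|_1\|Rv\|_Y&&(u\in H^1(Q)),\\
|b(u,v)|&=|(\partial_tu-\Delta_xu,v)|\le c\|u\|_2\|v\|&&(u\in H^2(Q)),\\
|(\partial_tv,q)|&=|(Rv-v,q)_Y|\le2\|q\|_Y\|Rv\|_Y&&(q\in Y),\\
|(\partial_tv,q)|&=|(v,\partial_tq)|\le c\|q\|_{E_1}\|v\|&&(q\in E_1).
\end{aligned}
$$
Interpolate the first pair in $u$ and the second in $q$. Since $h^2\|Rv\|_Y^{1-\theta}\|v\|^\theta\le h^s\|v\|_h$, we get
$$
h^2|b(u,v)|\le ch^s\|u\|_s\|v\|_h,\qquad
h^2|(\partial_tv,q)|\le ch^s\|q\|_{E_\theta}\|v\|_h. \tag{6}
$$

**The error identity.** Let $e=I_h\bar u-u_h\in X_h$ and $v\in X_h$. Using the definition of $R$ twice,
$$(p,Rv)_Y=(\partial_tv,p)+(v,p)_Y=(\partial_tv,p)+b(\bar u,v).$$
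Therefore (2) gives
$$
a_h(e,v)=(I_h\bar u-\bar u,v)+h^2(PRI_h\bar u-p,Rv)_Y+h^2b(\bar u,v)+h^2(\partial_tv,p).
$$
By (1), $\|PRI_h\bar u-p\|_Y\le c\|I_h\bar u-\bar u\|_1+\delta_h$. So (T1) and (6) yield
$$
\big|a_h(e,v)-h^2(\partial_tv,p)\big|\le c\big(h^s\|\bar u\|_s+h\delta_h\big)\|v\|_h. \tag{7}
$$
So far no condition on $p$ has been used.

**Conclusion.** If $Z=Y$, then $\|e\|_h^2=a_h(e,e)$. On a quasi-uniform mesh, (1) and (T1) give $\|e\|_h^2\le c\|e\|^2\le c\,a_h(e,e)$. In either case, for $p\in E_\theta$, taking $v=e$ in (6) and (7) gives
$$
\|u_h-\bar u\|\le\|e\|_h+\|I_h\bar u-\bar u\|\le c\big(h^s\|\bar u\|_s+h^s\|p\|_{E_\theta}+h\delta_h\big).
$$
This is the assertion for $s=\frac32$.

For the other exponents, note that $(Ru)(t)=G(\partial_tu(t)-\Delta_xu(t))$, where $G:H^{-1}(\Omega)\to V$ is the inverse Dirichlet Laplacian. Hence $R$ is bounded from $H^2(Q)$ to $H^1(0,T;V)$. Interpolating with (1),
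$$
\|p\|_{H^\theta(0,T;V)}\le c\|\bar u\|_s. \tag{8}
$$
If $s<\frac32$, or if $s>\frac32$ and $p(T)=0$, then (5) and (8) show that $p\in E_\theta$ and $\|p\|_{E_\theta}\le c\|\bar u\|_s$. This proves (4). ∎

**Higher orders for the computed state.** Let $Z=Y_h$ on a quasi-uniform mesh. Subject to its condition on $p$, Theorem B covers both situations discussed after [1, Theorem 2].

- If $p\in H^2(Q)$, then $\delta_h\le ch\|p\|_2$ by (T1).
- Suppose the mesh satisfies $\|q-Pq\|_Y\le ch\|\nabla_xq\|_1$ for all $q\in Y$ with $\nabla_xq\in H^1(Q)^n$. This is the property of structured meshes invoked in [1, (3.15)]. Suppose also that $G:L^2(\Omega)\to H^2(\Omega)$ is bounded, as it is for convex $\Omega$; elliptic regularity is used implicitly at that point of [1]. Then $(I-P)R$ has norm at most $c$ on $H^1(Q)$ and at most $ch$ on $H^2(Q)$. By (T2), $\delta_h\le ch^{s-1}\|\bar u\|_s$, and (4) becomes (E).

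## 6. Why the corrections are necessary

**Proof of Proposition C(1).** By (5) and (8), $\|p-p(T)\|_{E_\theta}\le c\|\bar u\|_s$, where $\theta=s-1$. For $v\in X_h$,
$$(\partial_tv,p)=(\partial_tv,p-p(T))+(v(T),p(T))_\Omega.$$
Insert this in (7), and use (6) and $\|\cdot\|_h\le c\|\cdot\|$ on $X_h$. Since $\|e\|\le\|u_h-\bar u\|+O(h^s)$, we obtain
$$
h^2|(v(T),p(T))_\Omega|\le c\big(\|u_h-\bar u\|+o(h^{3/2})\big)\|v\|\qquad(v\in X_h). \tag{9}
$$

Given $\psi\in C_c^\infty(\Omega)$, let $v\in X_h$ equal $\psi$ at the nodes on $t=T$ and vanish at all other nodes. Then $v(T)\to\psi$ uniformly. Moreover, $v=0$ for $t<T-h$, and $|v(x,t)|\le|\psi(x)|+h\|\nabla\psi\|_\infty$. Thus $\|v\|\le h^{1/2}(\|\psi\|_\Omega+O(h))$, and (9) gives
$$
|(\psi,p(T))_\Omega|\le c\|\psi\|_\Omega\liminf_{h\to0}h^{-3/2}\|u_h-\bar u\|.
$$
Such $\psi$ are dense in $L^2(\Omega)$. ∎

**Proof of Proposition C(2).** Let $\phi(x)=\prod_i\sin(\pi x_i)$ and $\lambda=n\pi^2$. Consider $\bar u=\phi(x)g(t)$ with $g\in C^\infty[0,1]$. Then $\|\bar u\|_s\le c\|g\|_{H^s(0,1)}$. The function $p=\phi\,(g+g'/\lambda)$ is smooth, so $\delta_h=O(h)$. If $g(0)=0$, part (1) gives
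$$
|g'(1)+\lambda g(1)|\le c\liminf_{h\to0}h^{-3/2}\|u_h-\bar u\|. \tag{10}
$$
By (T3), we can choose $f_k\in C_c^\infty(0,1)$ with $f_k\to1$ in $H^{1/2}(0,1)$.

*The case $s>\frac32$.* For $g(t)=\sin\pi t$, the left side of (10) is $\pi$. Hence the error is not $O(h^s)$.

*The case $s=\frac32$.* Together, (E) and (10) would give $|g'(1)+\lambda g(1)|\le c\|g\|_{H^{3/2}(0,1)}$ whenever $g(0)=0$. This fails for $g_k(t)=\int_0^t(1-f_k)$, because $g_k\to0$ in $H^{3/2}(0,1)$ and $g_k(1)\to0$, while $g_k'(1)=1$.

*The case $s=\frac12$.* Estimate (E) would apply to all $g\in C_c^\infty(0,1)$. For fixed $h$, both of its sides are continuous in $g\in H^{1/2}(0,1)$. By density, it would hold with the same constant for every $g\in C^\infty[0,1]$. Since $u_h(0)=0$, (T1) would then give
$$
\|(I_h\bar u)(0)\|_\Omega\le ch^{-1/2}\|I_h\bar u-u_h\|\le c\|g\|_{H^{1/2}(0,1)}+O(h^{3/2}).
$$
As $h\to0$ we have $I_h\bar u\to\bar u$ in $H^1(Q)$, so $|g(0)|\le c\|g\|_{H^{1/2}(0,1)}$. This fails for $g=1-f_k$ with $k$ large. ∎

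**Remark.** The step of [1] that fails for smooth targets is the claim $\|S\bar u\|\le c\|\bar u\|_2$. For $\bar u\in X\cap H^2(Q)$ and $v\in W$, integration by parts gives
$$
\langle S\bar u,v\rangle=(p,Rv)_Y=(\partial_t\bar u-\Delta_x\bar u-\partial_tp,\,v)+(p(T),v(T))_\Omega ,
$$
and the last term is not bounded by $c\|v\|$ unless $p(T)=0$.

The target $\phi(x)\sin\pi t$ is the smooth test example of [1], where orders close to $2$ are reported. Our lower bound is asymptotic. For $n=2$ the terminal coefficient has norm $1/(4\pi)\approx0.08$, while the volume coefficient has norm $(2\pi^2+\frac12)/\sqrt8\approx7.2$. This plausibly hides the lower order on the meshes tested, but I have not repeated the computations.
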